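# Parallel Batch-Dynamic Vertex Coloring with a Near-Optimal Number of Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph of arboricity $\alpha$ can be colored with $2\alpha$ colors, but a dynamic algorithm that stores its colors explicitly and changes few of them must use more. The known algorithms with polylogarithmic update time need about $\alpha\log n$ colors. We determine how many are required against an oblivious adversary, up to a factor of $O((\log\log n)^{3/2})$, for every $\alpha\ge\log\log n$.

We give a parallel batch-dynamic algorithm that uses $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors with high probability, where $\alpha$ is the current arboricity. A batch $\mathcal B$ takes $O(|\mathcal B|\log^2 n)$ expected amortized work and $O(\log^2 n\log\log n)$ depth with high probability. The guarantee is local: the color of each vertex obeys the same bound with its coreness in place of $\alpha$.

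We prove unconditional lower bounds for both terms. They hold for all randomized algorithms that recolor polylogarithmically many vertices per update, whatever their running time. For forests, we show that the optimal number of colors lies between $\Omega((\log n)^{1/3})$ and $O((\log n\log\log n)^{1/3})$.

## 1 Introduction

Vertex coloring is a standard way to divide a graph computation into steps that are free of conflicts. In a sparse graph, few steps suffice. Coloring greedily in the reverse of the $k$-core peeling order gives each vertex $v$ a color of at most $k(v)+1$, where $k(v)$ is its coreness. When the graph changes, we would like to keep such a coloring while recoloring only a few vertices.

Barba et al. [1] showed that this is impossible in general. Even in a forest, a constant number of colors forces polynomially many recolorings per update. The question is therefore how fast the number of colors must grow with $n$. Henzinger, Neumann, and Wiese [8] maintain $O(\alpha\log n)$ colors in $O(\log^2 n)$ time per update against an oblivious adversary. Liu, Shi, Yu, Dhulipala, and Shun [12] obtain the same bounds for parallel batches, using their parallel level data structure (PLDS) for $k$-core decomposition. Both algorithms reserve $\Theta(\alpha)$ colors for each of $\Theta(\log n)$ levels. Later work reached $O(\alpha)$ colors only by computing colors at query time [6].

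We show that the product $\alpha\log n$ can be replaced by its square root, plus a term that is nearly linear in $\alpha$. This comes at no asymptotic cost in work or depth over [12]. Graphs of constant arboricity, including planar graphs, receive $O(\sqrt{\log n})$ colors. Once $\alpha\ge\log n$, the overhead over a static coloring drops from $\log n$ to $\log\log n$. We then show that these bounds are close to the best possible.

Section 2 fixes the model, Section 3 states our results, and Section 4 discusses prior work. Section 5 presents the algorithm, Section 6 proves the lower bounds, and Section 7 treats forests.

## 2 Preliminaries

Graphs are simple, have a fixed set of $n$ vertices, and start with no edges. We write $m$ for the current number of edges. Logarithms are base 2, $\Lambda=\lceil\log n\rceil$, $[c]=\{1,\dots,c\}$, and $n$ is sufficiently large.

**Definition 2.1 (Arboricity and Coreness).** The *arboricity* $\alpha$ is the least number of forests that cover the edges. The *coreness* $k(v)$ is the largest $k$ such that $v$ lies in a subgraph of minimum degree $k$. For convenience, we set $k(v)=1$ if $v$ is isolated.

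We use three standard facts. In a graph with at least one edge, $k(v)<2\alpha$. The clique on $2\alpha$ vertices has arboricity $\alpha$. An acyclic orientation with out-degrees at most $a$ implies arboricity at most $a$. For a directed edge $u\to p$, we call $u$ a *child* of $p$ and $p$ a *parent* of $u$.

**Definition 2.2 (Explicit Coloring and Recourse).** An *explicit* coloring algorithm stores a positive integer color for every vertex, and adjacent vertices have different colors after every update or batch. It has *recourse* $r$ if, on every update sequence fixed in advance, the expected number of color changes is at most $r$ times the number of updates.

**Model Definitions.** The adversary is *oblivious* throughout: the updates do not depend on the algorithm's random bits. We use the work-depth model of [12]. Reduce, filter, semisort, and batched hash table operations take linear expected amortized work and $O(\log n)$ depth with high probability (w.h.p.). This means with probability $1-n^{-C}$ for any desired constant $C$, on which the hidden constants may depend.

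**Lemma 2.3 (Liu et al. [12]).** *The PLDS maintains an acyclic orientation in which each vertex $v$ has out-degree $O(k(v))$, and reports the edges whose orientation changes. A batch $\mathcal B$ causes $O(|\mathcal B|\log^2 n)$ amortized changes. It takes $O(|\mathcal B|\log^2 n)$ amortized work and $O(\log^2 n\log\log n)$ depth w.h.p. The space is $O(n\log^2 n+m)$.*

This is the orientation theorem of [12]. The per-vertex form follows from their Invariant 1, which bounds the out-degree of $v$ by a constant times its coreness estimate, together with their approximation guarantee.

## 3 Technical Overview

Table 1 summarizes the bounds.

| Arboricity | Colors in [8, 12] | Our upper bound | Our lower bound |
|---|---|---|---|
| $\alpha=1$ | $O(\log n)$ | $O((\log n\log\log n)^{1/3})$ | $\Omega((\log n)^{1/3})$ |
| fixed $\alpha\ge2$ | $O(\log n)$ | $O(\sqrt{\log n})$ | $\Omega((\log n)^{\alpha/(2\alpha+1)})$ |
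| $\log\log n\le\alpha\le\frac{\log n}{(\log\log n)^2}$ | $O(\alpha\log n)$ | $O(\sqrt{\alpha\log n})$ | $\Omega\big(\frac{\sqrt{\alpha\log n}}{(\log\log n)^{3/2}}\big)$ |
| $\frac{\log n}{(\log\log n)^2}\le\alpha\le2^{\sqrt{\log n}}$ | $O(\alpha\log n)$ | $O(\alpha\log\log n)$ | $\Omega(\alpha\log\log n)$ |

*Table 1: Number of colors with polylogarithmic recourse against an oblivious adversary.*

**Theorem 3.1 (Batch-Dynamic Vertex Coloring).** *There is an explicit coloring algorithm such that, after any given batch, w.h.p. every vertex $v$ has color*
$$O\big(\sqrt{k(v)\log n}+k(v)\log\log n\big).$$
*In particular, it uses $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors, where $\alpha$ is the current arboricity. A batch $\mathcal B$ takes $O(|\mathcal B|\log^2 n)$ expected amortized work and $O(\log^2 n\log\log n)$ depth w.h.p. The space is $O(n\log^2 n+m)$.*

**Theorem 3.2 (Lower Bounds).** *Suppose that a randomized algorithm maintains an explicit coloring with colors in $[c]$ and recourse $\log^{O(1)}n$ on graphs whose arboricity never exceeds $\alpha$.*

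- (a) *If $\log\log n\le\alpha\le\log n$, then $c=\Omega(\sqrt{\alpha\log n}/(\log\log n)^{3/2})$.*
- (b) *If $\sqrt{\log n}\le\alpha\le2^{\sqrt{\log n}}$, then $c=\Omega(\alpha\log\log n)$.*
- (c) *If $\alpha$ is fixed, then $c=\Omega((\log n)^{\alpha/(2\alpha+1)})$.*

Together with the trivial bound $c\ge2\alpha$, this shows that the number of colors in Theorem 3.1 is optimal within a factor of $O((\log\log n)^{3/2})$ for all $\alpha\ge\log\log n$. In the last row of Table 1 it is optimal within a constant factor. By (c), no exponent of $\log n$ below $1/2$ is valid for all constant $\alpha$. For forests, (c) is nearly tight.

**Theorem 3.3 (Forests).** *A dynamic forest can be explicitly colored with $O((\log n\log\log n)^{1/3})$ colors in $O(\log^2 n)$ expected amortized time per update.*

**The Algorithm.** In a low out-degree orientation, a vertex can afford to notify its parents but not its children. We therefore let children depend only on information about their parents that never changes.

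Suppose that out-degrees are at most $d$. Every vertex permanently reserves one random color in each of $K$ blocks of $4d$ colors, and uses a reserved color that none of its parents has reserved. It is *stuck*, with no such color, with probability at most $4^{-K}$. Among stuck vertices we reverse the dependence, and each takes a color larger than those of its stuck children. Directed paths of stuck vertices have length $O(\log n/K)$ when $K\ge\log d$. The total is $O(dK+\log n/K)$ colors, and balancing the two terms gives $\sqrt{d\log n}$.

**The Lower Bounds.** We show that every algorithm faces this trade-off. The adversary gives vertices many children, so that the colors of those children become expensive to vacate. Call the remaining colors of a vertex *free*. The adversary cannot see the free sets. However, an entropy argument shows that, whatever their distribution, the free sets of $d$ random vertices cover that of another with probability at least $2^{-c/d}$.

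When a child is covered, it must use up a free color of a parent. We measure this progress by a transportation distance between populations of vertices, and show that it exhausts the colors in $O(c)$ rounds. Each round shrinks the populations by a factor of roughly $2^{c/d}$. Hence $c^2/d$ is at least roughly $\log n$.

## 4 Comparisons with Other Related Work

**Explicit Coloring.** For graphs of chromatic number $\chi$, Barba et al. [1] use $O(\chi t)$ colors with $O(tn^{1/t})$ recolorings per update, for any $t$. With polylogarithmic recourse this gives $O(\alpha\log n/\log\log n)$ colors, the best earlier bound that we know of. Solomon and Wein [14] use $O(\alpha\log^2 n)$ colors with a much smaller update time. The closest algorithms to ours are those of [8, 12], and we keep the framework of [12], in which coloring is built on top of the orientation. Recent work has reduced the cost of maintaining orientations and coreness [5, 9]. Our reduction applies to any acyclic orientation.

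**Lower Bounds.** For constant $c$, Barba et al. prove that $c$-coloring a forest takes $\Omega(n^{2/(c(c-1))})$ recolorings per update. Their adversary inspects the coloring. They ask for matching bounds, even for forests. We take from them the idea of blocking colors with large sets of neighbors, built in phases. The new difficulty is that our adversary sees nothing. We also use the counting argument known as Occam's razor [2].

**Implicit and Distributed Coloring.** Implicit algorithms compute a color only when it is queried [8, 3, 6], so recourse bounds do not apply to them. Several of our ingredients come from this line of work and from distributed coloring. Reserved colors are a random version of Linial's cover-free families [11]. Random color trials against out-neighbors appear in [10, 7, 6], and splitting the vertices at random to reduce the out-degree to $O(\log n)$ is standard. What we add is the treatment of stuck vertices, under which no change ever travels from a parent to its children. Section 7 uses the bit trick of Cole and Vishkin [4] and the path decomposition of Sleator and Tarjan [13].

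## 5 Batch-Dynamic Vertex Coloring

Theorem 3.1 follows by combining Lemma 2.3 with the next theorem.

**Theorem 5.1.** *Suppose that an acyclic orientation changes in batches, independently of our random bits. We can maintain an explicit coloring with $O(1)$ expected amortized work per added or removed directed edge, $O(\log^2 n)$ depth per batch w.h.p., and $O(n\log^2 n+m)$ space. After any given batch, w.h.p. the following holds for all $x\ge1$: every vertex of out-degree at most $x$ has color $O(\sqrt{x\log n}+x\log\log n)$.*

### 5.1 Algorithm Overview

**Classes.** Let $x(v)$ be the larger of 1 and the out-degree of $v$. Each vertex has a *class* $d(v)$, which is a power of two with $x(v)\le d(v)\le8x(v)$. Initially $d(v)=2$. If the inequality fails after a batch, we *reset* $d(v)$ to the least power of two that is at least $2x(v)$. The number of changes to the out-edges of $v$ since the previous reset is at least a constant fraction of the old and the new class. We can therefore afford work linear in both. Classes do not depend on our random bits.

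Let $C\ge6$ be a large integer constant. Class $d$ has the parameters
$$g=\lceil d/\Lambda\rceil,\qquad \delta=\min(d,C\Lambda),\qquad K=\big\lceil\sqrt{\Lambda/d}\,\big\rceil+3\lceil\log\Lambda\rceil,\qquad L=\lceil C\Lambda/K\rceil .$$
Note that $2^K\ge\Lambda^3\ge\delta$.

**Random Values.** At initialization, each vertex $v$ draws, for *every* class $d\le4n$, a group $\gamma^d(v)\in[g]$ and values $a^d_1(v),\dots,a^d_K(v)\in[4\delta]$. All draws are uniform and independent, and they never change. They occupy $O(\log n\log\log n)$ words per vertex.

**The Coloring.** Let $d=d(v)$. The *relevant* parents $N^*(v)$ are the parents $p$ with $\gamma^d(p)=\gamma^d(v)$, regardless of $d(p)$. A vertex $p$ *blocks* $v$ at index $i$ if $a^d_i(p)=a^d_i(v)$. Let $f(v)$ be the least index at which no relevant parent blocks $v$. If there is no such index, then $f(v)=\infty$ and $v$ is *stuck*.

The *height* of a stuck vertex is
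$$h(v)=1+\max\{h(u): u\text{ is stuck},\ d(u)=d(v),\ v\in N^*(u)\},\tag{1}$$
where $\max\emptyset=0$. This is well defined because the orientation is acyclic. The color of $v$ is
$$\big(d,\gamma^d(v),f(v),a^d_{f(v)}(v)\big)\ \text{ if $v$ is not stuck},\qquad \big(d,\gamma^d(v),\infty,h(v)\big)\ \text{ if $v$ is stuck}.$$
We number the tuples with height at most $L$, together with those of non-stuck vertices, in increasing order of $d$. Tuples with larger heights come last.

### 5.2 Detailed Algorithm

**Data Structures.** Each vertex stores $d(v)$, $N^*(v)$, $f(v)$, and its height if it is stuck. A hash table $\mathrm{cnt}[p,d]$ records, for each $y$, the number of stuck vertices $u$ with class $d$, stored height $y$, and $p\in N^*(u)$. Only nonzero entries are kept, and they are kept even when $p$ is not stuck. The *counters of $p$* are the entries of $\mathrm{cnt}[p,d(p)]$. They suffice to evaluate (1).

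A vertex is *touched* by a batch if its set of parents changes. Each step below runs in parallel over the vertices, with a semisort to combine updates to the same counter.

> **Algorithm 1: UpdateColors**
>
> 1. Update $d(u)$ and $N^*(u)$ for each touched vertex $u$.
> 2. For each touched $u$, test whether a vertex added to or removed from $N^*(u)$ blocks $u$ at an index $i\le\min(f(u),K)$. If so, or if $d(u)$ was reset, recompute $f(u)$ by trying $i=1,2,\dots$.
> 3. Each touched vertex that was stuck removes its old contributions from $\mathrm{cnt}$. Each touched vertex that is now stuck sets its stored height to 1 and adds its contributions. Let $X$ be the set of stuck vertices that are touched or whose counters changed.
> 4. While $X\neq\emptyset$, all vertices of $X$ evaluate (1) simultaneously. Those whose stored height changes update $\mathrm{cnt}$. Replace $X$ by the set of stuck vertices whose counters changed.

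If the test in Step 2 finds no such vertex, then $f(u)$ is unchanged. In Step 4, every stuck vertex outside $X$ already satisfies (1) for the stored values. Each iteration therefore has the same effect as evaluating (1) at all stuck vertices. By induction, after $j$ iterations all vertices of true height at most $j$ hold their final values.

### 5.3 Correctness and Number of Colors

**Lemma 5.2.** *The coloring is always proper.*

*Proof.* Let $u\to p$ be an edge whose endpoints agree in the first three coordinates. Then $p\in N^*(u)$. If the third coordinate is a finite index $i$, then $p$ does not block $u$ at $i$, so the last coordinates differ. Otherwise, $h(p)>h(u)$ by (1). ∎

**Lemma 5.3.** *Fix the orientation and the classes. With probability $1-O(n^{1-C})$, every vertex has at most $\delta$ relevant parents and every stuck vertex has height at most $L$, for the parameters of its class. Moreover, conditioned on any groups for which the first property holds, any $\ell$ given vertices of one class are all stuck with probability at most $4^{-K\ell}$.*

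*Proof.* The size of $N^*(v)$ is at most $d$, and it is binomial with mean at most $d/g\le\Lambda$. By a Chernoff bound, it exceeds $C\Lambda$ with probability at most $n^{-C}$.

Now fix groups with $|N^*(v)|\le\delta$ for all $v$. Reveal the values $a^d_i$ one vertex at a time, parents before children. Given everything revealed earlier, a vertex of class $d$ is blocked at each index independently, with probability at most $\delta/(4\delta)=1/4$. This proves the last claim.

A height above $L$ requires a path of $L+1$ stuck vertices of one class, each a relevant parent of the one before. At most $\delta^L$ candidate paths start at a given vertex. One of them is entirely stuck with probability at most $\delta^L4^{-K(L+1)}\le2^{-KL}\le n^{-C}$. A union bound over the starting vertex finishes the proof. ∎

With heights at most $L$, class $d$ has $g(4\delta K+L)$ colors. We have $g\delta=O(d)$, and so $4g\delta K=O(\sqrt{d\log n}+d\log\log n)$. If $d\le\Lambda$, then $g=1$ and $L=O(\sqrt{d\log n})$. If $d>\Lambda$, then $gL=O(d)$. The sum over all classes up to $d(v)\le8x(v)$ is geometric, which gives the color bound of Theorem 5.1.

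### 5.4 Efficiency Analysis

Apply Lemma 5.3 before and after the batch. If it fails, the batch still takes polynomial work, which is negligible in expectation for large $C$. We therefore fix groups with $|N^*(v)|\le\delta$ at both times. We bound the cost incurred when all heights at both times are at most $L$.

**Depth Bound.** Step 2 tries at most $K=O(\sqrt{\log n})$ indices, and Step 4 has $O(\log n)$ iterations. Each of these takes $O(\log n)$ depth w.h.p. The total is $O(\log^2 n)$.

**Work of Steps 1 and 2.** Consider a touched vertex $u$ whose class is not reset. Its old and new relevant parents number at most $2\delta$. Together they block $u$ at each index independently, with probability at most $1/2$. Let $I$ be the first index at which none of them blocks $u$, or $K$ if there is none. Then $\mathbb E[I]\le2$. The test costs $O(I)$ per changed parent, and a recomputation costs $O(\delta I)$.

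Fix a changed parent $p$. The probability that $I\ge i$ and $p$ blocks $u$ at $i$ is at most $2^{-(i-1)}/(4\delta)$. Conditioned on this event, $\mathbb E[I]\le i+2$. The expected cost of recomputations caused by $p$ is thus
$$O\Big(\sum_{i\ge1}\delta\,(i+2)\,\frac{2^{-(i-1)}}{4\delta}\Big)=O(1).$$
After a reset, recomputing $f(u)$ takes $O(d(u))$ expected work, which we have already paid for.

**Work of Steps 3 and 4.** Stored heights remain $O(\Lambda)$, since their maximum grows by at most one per iteration. Processing one stuck vertex therefore takes $O(\Lambda)$ work. In every class, $4^{-K}\le\Lambda^{-6}$, so Step 3 takes $O(1)$ expected work per touched vertex.

Suppose that $t$ vertices are touched. A vertex that lies in $X$ after $j\ge0$ iterations is the end of a path of $j+1$ stuck vertices of one class, along relevant edges. The path starts at a touched vertex, or at an old or new relevant parent of one. There are at most $t(1+2C\Lambda)(C\Lambda)^j$ candidate paths. By Lemma 5.3, the expected work is
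$$O\Big(\Lambda\sum_{j\ge0}t(1+2C\Lambda)(C\Lambda)^j\Lambda^{-6(j+1)}\Big)=O(t).$$
Finally, each edge contributes to at most one counter, which gives the space bound. This proves Theorems 5.1 and 3.1. ∎

## 6 Lower Bounds

Fix an algorithm with colors in $[c]$, where $c\ge2$, and recourse $r\ge1$. We run it on a random update sequence that is independent of its random bits.

The sequence has polynomial length. Our bounds therefore also apply to algorithms that stay within $[c]$ only w.h.p., as ours does. For $c\ge2\alpha$, such an algorithm can switch to recoloring from scratch at its first violation, at negligible expected cost.

### 6.1 The Update Sequence

The construction has positive integer parameters $D,d,q,T,\lambda,N_0$, where $\lambda\ge D+1$ and $q$ divides $N_0$. Put $a=Dd+q-1$ and $b=\lfloor T^{1/D}\rfloor+1$. Rounds count down from $T$ to 1. For $0\le\tau\le T$, define
$$S_\tau=\{\tau\bmod b^j:0\le j\le D\}.$$
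Since $b^D>T$, this set contains $0$ and $\tau$, and it has at most $D$ nonzero elements. For $k\in S_{\tau-1}$, let $\sigma_\tau(k)$ be the least element of $S_\tau$ larger than $k$. Set
$$g_\tau=\max_{k\in S_{\tau-1}}(\sigma_\tau(k)-k),\qquad N_\tau=\lambda^{g_\tau+1}N_{\tau-1}.$$

Round $\tau$ acts on disjoint vertex sets $Q_{\tau,k}$, for $k\in S_\tau$, which we call *populations*. Their sizes are $|Q_{\tau,k}|=N_\tau/\lambda^k\ge N_0$. The members of $Q_{\tau,0}$ are the children of the round, and the other populations supply their parents. The update sequence is produced by Play$(T)$, on arbitrary initial populations.

> **Algorithm 2: Play$(\tau)$** (does nothing if $\tau=0$)
>
> 1. Split $Q_{\tau,0}$ into groups of $q$ vertices, and make each group a clique.
> 2. For each clique and each nonzero $k\in S_\tau$, draw $d$ parents from $Q_{\tau,k}$, uniformly and independently. Join every member of the clique to each of them, ignoring repetitions.
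> 3. Repeat $N_\tau/N_{\tau-1}$ times: draw fresh, disjoint, uniformly random subsets $Q_{\tau-1,k}\subseteq Q_{\tau,\sigma_\tau(k)}$ of the required sizes, and call Play$(\tau-1)$ on them.
> 4. Delete the edges inserted in Steps 1 and 2.

Step 3 is possible because each of the at most $D+1$ subsets is at most a $1/\lambda$ fraction of its source.

**Lemma 6.1.** *The sequence uses at most $2N_0\lambda^{DTb}$ vertices and at most $2aTN_T$ updates. The arboricity never exceeds $a$.*

*Proof.* Given $\tau\ge1$, let $j\in[D]$ be least such that $b^j$ does not divide $\tau$. Consider $k=(\tau-1)\bmod b^i$. If $i\ge j$, then $k+1\in S_\tau$. If $i<j$, then $k<b^{j-1}\le\tau\bmod b^j<b^j$. Hence $g_\tau+1\le b^j$. At most $T/b^{j-1}$ rounds have a given $j$, so $\sum_\tau(g_\tau+1)\le DTb$. The initial populations have at most $2N_T$ vertices in total, which gives the first bound.

There are $N_T/N_\tau$ calls to Play$(\tau)$, and each makes at most $2aN_\tau$ updates of its own. This gives the second bound.

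The children of a call take no part in the calls nested inside it. Directing edges from children to parents, and by index inside cliques, therefore gives an acyclic orientation with out-degrees at most $a$. ∎

### 6.2 Free Colors

Choose a uniformly random chain of nested calls, one for each $\tau=T,\dots,0$, independently of everything else. From now on, *round $\tau$* means the chosen call to Play$(\tau)$.

Let $\chi_\tau$ be the algorithm's coloring just before the populations of round $\tau-1$ are drawn. At that moment, the graph consists of the edges of rounds $T,\dots,\tau$. Let $R_\tau$ be the number of color changes during round $\tau$, including all calls nested in it. The chosen call is uniform among $N_T/N_\tau$ calls, so Lemma 6.1 gives
$$\mathbb E[R_\tau]\le2raTN_\tau.\tag{2}$$

**Definition 6.2 (Free Colors).** Let $F_{T+1}(v)=[c]$ for all $v$. For $p\in Q_{\tau,k}$ with $k\ge1$, a color is *spent* at $p$ in round $\tau$ if at least $\lambda^{k-1/2}$ of the round-$\tau$ children of $p$ have that color under $\chi_\tau$. The set $F_\tau(p)$ is obtained from $F_{\tau+1}(p)$ by removing the spent colors.

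When $\tau$ is fixed, we write $F=F_{\tau+1}$, $F'=F_\tau$, and $N=N_\tau$. A child $u$ of round $\tau$ is *regular* if
$$\chi_\tau(u)\in F(u)\setminus\bigcup_p F'(p),$$
where $p$ ranges over the parents drawn for its clique.

**Lemma 6.3.** *In each round, the expected fraction of children that are not regular is at most $\eta=3rca^2T^3\lambda^{-1/2}$.*

*Proof.* Suppose that $\chi_\tau(u)\in F'(p)$ for a parent $p\in Q_{\tau,k}$. Then fewer than $\lambda^{k-1/2}$ children of $p$ in this round have that color. Summing over colors and parents, at most $DcN\lambda^{-1/2}$ children fail in this way.

Now let $u$ be uniform in $Q_{\tau,0}$. We bound the probability that $\chi_\tau(u)\notin F(u)$. For $t\ge\tau$, the vertex $u$ lies in $Q_{t,k_t}$, where $k_\tau=0$ and $k_{t+1}=\sigma_{t+1}(k_t)>k_t$. Conditioned on the history up to $\chi_t$, it is uniform in $Q_{t,k_t}$, because all later populations are fresh random subsets.

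For $\tau\le t<s\le T$, let $X_{s,t}$ count the round-$s$ children of $u$ whose colors differ under $\chi_{t+1}$ and $\chi_t$. At most $R_t$ vertices differ under these colorings, and each has at most $a$ parents. By (2),
$$\mathbb E[X_{s,t}]\le\frac{a\,\mathbb E[R_t]}{|Q_{t,k_t}|}\le2ra^2T\lambda^{k_t}\le2ra^2T\lambda^{k_s-1}.$$

If $\chi_\tau(u)\notin F(u)$, then this color was spent at $u$ in some round $s>\tau$. The children that had it are still adjacent to $u$, so all of them have changed color since $\chi_s$. Thus $\sum_tX_{s,t}\ge\lambda^{k_s-1/2}$. By Markov's inequality and a union bound over $s$, this has probability at most $2ra^2T^3\lambda^{-1/2}$. Adding the two bounds and using $D\le a$ proves the lemma. ∎

### 6.3 A Covering Lemma

The next lemma takes the place of an adversary's ability to look at the coloring.

**Lemma 6.4.** *Let $\mu$ be any distribution on subsets of $[c]$, and let $Z$ be the union of $d$ independent samples from $\mu$. Put $\pi(A)=\Pr[A\subseteq Z]$. Then*
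$$\mathbb E_{A\sim\mu}\big[\log(1/\pi(A))\big]\le c/d,\qquad\text{and hence}\qquad\mathbb E_{A\sim\mu}[\pi(A)]\ge2^{-c/d}.$$

*Proof.* Write $Z=A_1\cup\dots\cup A_d$. Since the $A_i$ are independent, the mutual informations satisfy
$$\sum_iI(A_i;Z)\le I(A_1,\dots,A_d;Z)\le H(Z)\le c.$$
By symmetry, $I(A_1;Z)\le c/d$.

Given $A_1=A$, the law of $Z$ is supported on the event $\{A\subseteq Z\}$, whose unconditional probability is $\pi(A)$. Its Kullback–Leibler divergence from the unconditional law is therefore at least $\log(1/\pi(A))$. The average of this divergence over $A$ is $I(A_1;Z)$, which proves the first inequality. The second follows from Jensen's inequality. ∎

### 6.4 Small Arboricity

**Lemma 6.5.** *If the algorithm handles graphs of arboricity at most $Dd$, then*
$$\log n=O\Big(D\,c^{1+1/D}\big(Dc/d+\log(rcDd)\big)\Big).$$

*Proof.* Set
$$q=1,\quad T=4c+1,\quad \varepsilon=\tfrac14\,2^{-4Dc/d},\quad \lambda=\big\lceil(100\,rca^2T^3/\varepsilon)^2\big\rceil,\quad N_0=2^c\lambda.$$
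Then $\eta\le\varepsilon/10$ and $\lambda\ge64c/\varepsilon$. We derive a contradiction from $n\ge2N_0\lambda^{DTb}$. This proves the lemma, since $Tb=O(c^{1+1/D})$.

**The Potential.** At the start of round $\tau$, consider all joint distributions of vertices $(w_k)_{k\in S_\tau}$ in which each $w_k$ is uniform in $Q_{\tau,k}$. Define
$$W_\tau=\min\ \mathbb E\Big|\bigcup_{k\in S_\tau}F(w_k)\Big|,$$
where the minimum is over these couplings. Then $0\le W_\tau\le c$, and $W_\tau$ depends only on the distribution of free sets in each population. We show that $\mathbb E[W_{\tau-1}]\le\mathbb E[W_\tau]-1/4$ for every $\tau\ge1$. This is impossible for $T>4c$ rounds.

Condition on the history before the parents of round $\tau$ are drawn, and fix an optimal coupling. An *assignment* $G$ gives a subset of $[c]$ to every vertex of the parent populations. Call $G$ *stale* if, under the coupling,
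$$\Pr\Big[F(w_0)\subseteq\bigcup_{k>0}G(w_k)\Big]\ge\frac12.$$
Say that a child $u$ is *covered* by $G$ if $F(u)\subseteq\bigcup_pG(p)$, where $p$ ranges over the parents actually drawn for $u$.

**A Stale Assignment Covers Many Children.** Fix a stale $G$. For $k>0$, let $\pi_k$ be the function of Lemma 6.4 for the distribution of $G(\cdot)$ on $Q_{\tau,k}$. Under the coupling, $\sum_{k>0}\log(1/\pi_k(G(w_k)))$ is nonnegative and has mean at most $Dc/d$. By Markov's inequality and staleness, with probability at least $1/4$ we have both
$$F(w_0)\subseteq\bigcup_{k>0}G(w_k)\qquad\text{and}\qquad\prod_{k>0}\pi_k(G(w_k))\ge2^{-4Dc/d}.$$
Given such an outcome, draw the parents of $w_0$ independently of the coupling. With probability at least $2^{-4Dc/d}$, the $d$ parents from $Q_{\tau,k}$ cover $G(w_k)$ for every $k$, and then $w_0$ is covered. Since $w_0$ is a uniform child, the expected number of covered children is at least $\varepsilon N$.

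**The New Free Sets Are Rarely Stale.** Children draw their parents independently. By a Chernoff bound, a fixed stale $G$ covers fewer than $\varepsilon N/2$ children with probability at most $e^{-\varepsilon N/8}$. The parent populations have at most $2N/\lambda$ vertices, so there are at most $2^{2cN/\lambda}$ assignments. Since $N\ge\lambda\ge64c/\varepsilon$, we have
$$2^{2cN/\lambda}e^{-\varepsilon N/8}\le e^{-\varepsilon N/16}<1/20.$$
Thus, except with probability $1/20$, *every* stale assignment covers at least $\varepsilon N/2$ children. The union bound lets us apply this to $F'$, although $F'$ depends on the edges that were drawn.

A child covered by $F'$ is not regular. By Lemma 6.3 and Markov's inequality, the overall probability that $F'$ is stale is at most $1/20+2\eta/\varepsilon\le1/4$.

**The Potential Drops.** Let $W'=\mathbb E|\bigcup_{k>0}F'(w_k)|$, with the expectation taken over the fixed coupling. Since $F'(w_k)\subseteq F(w_k)$, we always have $W'\le W_\tau$. If $F'$ is not stale, then with probability more than $1/2$ this union misses a color of $F(w_0)$, and so $W'\le W_\tau-1/2$. Hence $\mathbb E[W']\le\mathbb E[W_\tau]-3/8$.

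It remains to pass to the populations of round $\tau-1$. Each is a random subset, of size at least $N_0$, of a parent population. Let $\mu$ be the distribution of $F'$ on that source. The frequency of a set $A$ in the subset has mean $\mu(A)$ and variance at most $\mu(A)/N_0$. The expected total variation distance from $\mu$ is therefore at most
$$\tfrac12\sum_A\sqrt{\mu(A)/N_0}\le\tfrac12\sqrt{2^c/N_0}=\tfrac12\lambda^{-1/2}.$$

Start from the sets $F'(w_{\sigma_\tau(k)})$, for $k\in S_{\tau-1}$, whose union has expected size at most $W'$. Correct each marginal by a maximal coupling with the distribution on $Q_{\tau-1,k}$. A correction increases the size of the union by at most $c$, so
$$\mathbb E[W_{\tau-1}]\le\mathbb E[W']+\tfrac12c(D+1)\lambda^{-1/2}\le\mathbb E[W_\tau]-\tfrac14.\qquad∎$$

*Proof of Theorem 3.2(a) and (c).* We may assume that $c\le\log n$, and so $\log(rc\alpha)=O(\log\log n)$.

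For (a), take $D=\lfloor\log\log n\rfloor$ and $d=\lfloor\alpha/D\rfloor\ge\alpha/(2D)$. Then $c^{1/D}=O(1)$, and Lemma 6.5 gives $\log n=O(Dc(D^2c/\alpha+D))$. Since $c\ge2\alpha$, this is $O(D^3c^2/\alpha)$, as required.

For (c), take $D=\alpha$ and $d=1$. Then $\log n=O(c^{1+1/\alpha}(c+\log\log n))$. This forces $c\ge\log\log n$, and then $c^{2+1/\alpha}=\Omega(\log n)$. ∎

### 6.5 Large Arboricity

Here we use cliques, whose members use up many colors in a single round.

*Proof of Theorem 3.2(b).* We may assume that $c\le\alpha\log n$. Set $D=1$, $q=d=\lfloor\alpha/2\rfloor$, and $T=\lfloor(\log n)^{1/5}\rfloor$. Let $N_0=\lambda$ be a multiple of $q$, and put $\zeta=(d+1)^2/\lambda$. We choose $\lambda=(rc\alpha T)^{O(1)}$ so that
$$\lambda\ge256qc^3\qquad\text{and}\qquad(c+q)\zeta+q\eta\le1/4.$$
Then $\log\lambda=O(\sqrt{\log n})$ and $b=T+1$, so by Lemma 6.1 the sequence fits in $n$ vertices.

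Now $S_\tau=\{0,\tau\}$. Let $\Phi_\tau$ be the expected size of the union of $F_\tau(\cdot)$ over $d$ independent uniform vertices of $Q_{\tau,\tau}$. Put $\Phi_{T+1}=c$. In round $\tau$, take a uniform child $u$ with parents $p_1,\dots,p_d$, and let
$$Z=\bigcup_iF(p_i),\qquad Z'=\bigcup_iF'(p_i)\subseteq Z.$$

**Before the Round.** For $\tau<T$, both populations are random subsets of $Q_{\tau+1,\tau+1}$. Conditioned on having distinct entries, $(u,p_1,\dots,p_d)$ is a uniform tuple of distinct vertices from that set. Its law is therefore within total variation distance $\zeta$ of $d+1$ independent uniform samples. By Lemma 6.4,
$$\mathbb E|Z|\le\mathbb E[\Phi_{\tau+1}]+c\zeta\qquad\text{and}\qquad\Pr[F(u)\subseteq Z]\ge2^{-c/d}-\zeta.$$
Both inequalities are trivial for $\tau=T$.

**During the Round.** A regular child with $F(u)\subseteq Z$ has its color in $Z\setminus Z'$. The members of a clique share $Z$ and $Z'$, and their colors are distinct. By Lemma 6.3,
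$$\mathbb E|Z\setminus Z'|\ge q(2^{-c/d}-\zeta-\eta).$$

**After the Round.** Fix an assignment $G$, and average $|\bigcup_iG(p_i)|$ over the $N/q$ cliques. By Hoeffding's inequality, this average falls more than $1/8$ below its mean with probability at most $e^{-N/(32qc^2)}\le e^{-8cN/\lambda}$. There are at most $2^{cN/\lambda}$ assignments, so the probability that this happens for any of them is at most $e^{-7c}\le1/(8c)$. For $G=F'$ the mean is $\Phi_\tau\le c$, and hence $\mathbb E[\Phi_\tau]\le\mathbb E|Z'|+1/4$.

Combining the three steps gives
$$\mathbb E[\Phi_\tau]\le\mathbb E[\Phi_{\tau+1}]-q2^{-c/d}+\tfrac12.$$
Put $y=c/d$. If $q2^{-y}<1$, then $y>\log q=\Omega(\log\log n)$. Otherwise, the potential drops by at least $q2^{-y}/2$ in each of $T$ rounds. Then $c\ge Tq2^{-y}/2$, that is, $y2^y\ge T/2$. Again $y=\Omega(\log\log n)$. ∎

## 7 Forests

When every vertex has at most one parent, the rare conflicts between random values can be handled with fewer colors than in Section 5.

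For distinct bit strings $x,y$ of equal length, let $\mathrm{cv}(x,y)=(i,x_i)$, where $i$ is the first position at which they differ. As observed in [4], $\mathrm{cv}(x,y)\ne\mathrm{cv}(y,z)$ whenever $x\neq y$ and $y\neq z$. We first give a subroutine that has a large update time. We will call it only rarely.

**Lemma 7.1.** *Let $s\ge\log\log n$ and $1\le J\le\Lambda$ be integers, and let $R=2^s$. A rooted forest under insertions and deletions of parent pointers can be explicitly colored with $O(s+J\log\log n+\log n/(Js))$ colors in $O(R\log^2 n)$ amortized time per insertion.*

*Proof.* We maintain edge sets $E_J\supseteq E_{J-1}\supseteq\dots\supseteq E_0$, where $E_J$ is the whole forest. At level $j\ge1$, every vertex has a rank $\rho_j$. The *bucket* $(p,w)$ holds the $E_j$-children of $p$ that have rank $w$. A bucket becomes *marked* when its size reaches $(\Lambda+1)R^j$, and becomes unmarked when its size drops below $R^j$. The rank $\rho_j(p)$ is one more than the largest $w$ such that $(p,w)$ is marked, or 0 if there is none. The set $E_{j-1}$ consists of the edges in unmarked buckets.

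An update is processed for $j=J,\dots,1$, with deletions before insertions at each level. When the rank of a vertex changes, it moves to another bucket of its parent, and we continue toward the root.

A vertex of rank $w$ at level $j$ has at least $R^{jw}$ vertices in its subtree. Hence $\rho_j\le\log n/(js)\le\Lambda$. It follows that each vertex has at most $(\Lambda+1)^2R^j$ children in $E_{j-1}$.

**Colors.** The forest $E_0$ has maximum degree $\Delta=O(R\log^2 n)$. We keep a greedy $(\Delta+1)$-coloring $\varphi$ of it, recoloring at most one vertex per insertion. Roots receive a color of their own. A vertex $u$ with parent $p$ receives:

- $(J,\rho_J(u))$, if its edge is in $E_J\setminus E_{J-1}$;
- $(j,\mathrm{cv}(\rho_j(u),\rho_j(p)))$, if its edge is in $E_j\setminus E_{j-1}$ with $1\le j<J$;
- $(0,\mathrm{cv}(\varphi(u),\varphi(p)))$, if its edge is in $E_0$.

An edge in a marked bucket has $\rho_j(u)<\rho_j(p)$, so the coloring is well defined and proper. The three cases use $O(1+\log n/(Js))$, $O(J\log\log n)$, and $O(s)$ colors, respectively.

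**Time.** Let $I_j$ count insertions into $E_j$, and let $A_j$ count arrivals in level-$j$ buckets. Each marking requires $\Lambda R^j$ arrivals since the bucket was last unmarked. There are thus at most $A_j/(\Lambda R^j)$ markings, and at most as many unmarkings. Every rank change is caused by one of these events, so $A_j\le I_j+A_j/\Lambda$.

An edge enters $E_{j-1}$ when it arrives in an unmarked bucket or when its bucket becomes unmarked. Hence $I_{j-1}\le A_j+A_j/\Lambda$. Since $J\le\Lambda$, all $A_j$ and $I_j$ are $O(I_J)$.

Markings and unmarkings at level $j$ take $O(A_j)$ time in total. A rank change at a level $j<J$ recolors $O(\Lambda^2R^{j+1})$ children, for a total of $O(\Lambda RA_j)$. At level $J$, a rank change does not recolor the children. Each insertion into $E_0$ takes $O(\Delta)$ time. Summing over the levels gives $O(R\log^2 n)\cdot I_J$. ∎

*Proof of Theorem 3.3.* Set $s=\lceil(\log n\log\log n)^{1/3}\rceil$ and $J=\lceil s/\log\log n\rceil$. Then Lemma 7.1 uses $O(s)$ colors.

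First consider a rooted forest. Give every vertex a permanent random name of $2s$ bits. A vertex $u$ whose parent $p$ has a different name takes the color $\mathrm{cv}(\mathrm{name}(u),\mathrm{name}(p))$. Edges between equal names are passed to Lemma 7.1, and all other vertices take their colors from it, in a separate palette. This is a proper coloring with $O(s)$ colors. Each pointer is passed on with probability $R^{-2}$, so the expected amortized time per pointer change is $O(1+R^{-1}\log^2 n)=O(1)$.

For an unrooted forest, we use the dynamic trees of Sleator and Tarjan [13]. They deterministically partition the edges into vertex-disjoint *solid* paths and *dashed* edges, with the dashed edges directed toward the roots. Each link, cut, or change of root alters $O(\log n)$ edges of the partition in the amortized sense, in $O(\log^2 n)$ amortized time. A change of root reverses only solid edges.

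The dashed edges thus form a rooted forest with $O(\log n)$ amortized pointer changes per update, and we color it as above. We color the solid paths greedily with three colors. The pair of colors at each vertex gives a proper coloring of the whole forest. ∎

## 8 Conclusion

Against an oblivious adversary, $O(\sqrt{\alpha\log n}+\alpha\log\log n)$ colors suffice for explicit batch-dynamic coloring, within the work and depth bounds of the PLDS. For $\alpha\ge\log\log n$, no algorithm with polylogarithmic recourse can improve on this by more than a factor of $O((\log\log n)^{3/2})$. For forests, the correct exponent of $\log n$ is $1/3$.

Two gaps remain in this model. For fixed $\alpha\ge2$, we have shown only that the exponent lies between $\alpha/(2\alpha+1)$ and $1/2$. We also do not know the exact $\log\log n$ factors for forests or in the middle range of $\alpha$.
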